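\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\EE{\mathbf{E}}
\newcommand\PP{\mathbf{P}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Sing{\mathfrak{S}}
\newcommand\ram{\mathfrak{r}}

\begin{document}
\title{The prime tuples conjecture up to a few binary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a higher order analogue of Linnik's approximation to the Goldbach problem. For each $k$, every large integer $D$ can be turned into the common difference of a $k$-term arithmetic progression of primes by altering at most $(\log D)^{1-1/(k-1)+o(1)}$ of its binary digits. More generally, the Hardy--Littlewood asymptotic for an arbitrary $k$-tuple of linear forms holds with high probability once the constant terms are moved, in a prescribed direction, by a random integer with this few non-zero digits. We also obtain the asymptotic on average over every translate of an explicit set of polylogarithmically many shifts. The proofs combine a convexity inequality for box norms with a power saving for the Gowers norms of the primes, which we deduce from the recent zero-free half-plane for Dirichlet $L$-functions.
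\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge2$ and vectors $\vec a,\vec v\in\Z^k$ such that the $a_i$ are non-zero and the ratios $v_i/a_i$ are distinct. The letter $N$ denotes a large integer, and $[N]\coloneqq\{1,\dots,N\}$. The letters $c$ and $C$ stand for small and large positive constants whose values change between occurrences. These, and all implied constants, may depend on $k,\vec a,\vec v$. We reserve $\eps$ for one particular small constant depending on $k$, chosen in Section~\ref{sec:apply}.

Our subject is the prime tuples conjecture for the forms $a_in+b_i$. We ask how little the vector $\vec b$ has to be perturbed in the direction $\vec v$ before the conjecture can be proved.

\begin{definition}[Hardy--Littlewood error]
Let $\vec b\in\Z^k$.
\begin{itemize}
\item[(i)] We call $\vec b$ \emph{degenerate} if $a_ib_j=a_jb_i$ for some $i\ne j$. In that case we put $\Sing(\vec b)\coloneqq0$. Otherwise we put
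$$\Sing(\vec b)\coloneqq\prod_p\Sing_p(\vec b),\qquad \Sing_p(\vec b)\coloneqq\frac1p\sum_{n\bmod p}\ \prod_{i=1}^k\frac{p}{p-1}1_{p\nmid a_in+b_i}.$$
\item[(ii)] Let $I_N(\vec b)$ be the interval of integers $n$ with $a_in+b_i\in[N]$ for all $i$. With $\Lambda$ the von Mangoldt function, we put
$$E_N(\vec b)\coloneqq\frac1N\Bigg|\sum_{n\in I_N(\vec b)}\Big(\prod_{i=1}^k\Lambda(a_in+b_i)-\Sing(\vec b)\Big)\Bigg|.$$
\end{itemize}
\end{definition}

The conjecture of Hardy and Littlewood predicts that $E_N(\vec b)\to0$ for non-degenerate $\vec b$. It contains the twin prime and Goldbach conjectures. The forms $a_in+v_id+b_i$ in two variables $(n,d)$ have finite complexity, and so one can hope to bound $E_N(\vec b+d\vec v)$ on average over $d$. The model case is that of arithmetic progressions,
\begin{equation}\label{ap}
\vec a=(1,\dots,1),\qquad \vec v=(0,1,\dots,k-1).
\end{equation}
The earlier results closest to ours are the following.

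\begin{itemize}
\item[(i)] (Full averages) For $d$ in an interval of length comparable to $N$, the averaged asymptotic is due to Green, Tao and Ziegler \cite{gt-linear,gt-mobius,gtz}. Tao and Ter\"av\"ainen \cite{tt} obtained the error term $O((\log\log N)^{-c})$. Leng \cite{leng}, using \cite{lss}, saved an arbitrary power of $\log N$.
\item[(ii)] (Polynomially sparse averages) For progressions, one may restrict $d$ to the values of a polynomial \cite{tz-poly}, or to $d\le N^{1/3+\delta}$ for any fixed $\delta>0$ \cite{mrstt}. For $k\le3$, differences with restricted digits are treated in \cite{hry}.
\item[(iii)] (Two forms) Linnik \cite{linnik} proved that every large even integer is the sum of two primes and a bounded number of powers of two. See \cite{gallagher,hbp,pr} for simplifications and explicit bounds.
\end{itemize}

For $k\ge3$, the asymptotics in (i) and (ii) all involve at least a fixed power of $N$ values of $d$. Progressions of primes with polylogarithmic difference are known to exist \cite{tz-narrow,shao}, but those arguments go through Szemer\'edi's theorem. They give no asymptotic, and they do not place $d$ near a prescribed large integer.

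Our main theorem is a version of (iii) for any number of forms.

\begin{theorem}[Prime tuples after a sparse change of digits]\label{main}
Let $N^{1-\eps/2}\le2^\ell\le N$ and $0<\rho\le1/2$. Let $\sigma_0,\dots,\sigma_{\ell-1}\in\{-1,1\}$, and put
$$\xi\coloneqq\sum_{0\le i<\ell}\sigma_iX_i2^i,$$
where the $X_i\in\{0,1\}$ are independent and $\PP(X_i=1)=\rho$. Then, uniformly for all $\vec b\in\Z^k$,
$$\EE\,E_N(\vec b+\xi\vec v)\ll(\log N)^C\exp\big(-c\rho^{k-1}\log N\big).$$
\end{theorem}

For constant $\rho$ this is a power saving. The bound still tends to zero when $\rho$ is a large multiple of $(\log\log N/\log N)^{1/(k-1)}$, and then $\xi$ is concentrated on a set of size $\exp((\log N)^{1-1/(k-1)+o(1)})$.

Theorem~\ref{main} and the results in the next subsection rely on the zero-free half-plane of \cite{qrh}, which is at present a preprint. It is stated as Theorem~\ref{zerofree} below, and it is our only non-classical input.

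\subsection{Progressions with almost prescribed difference, and polylogarithmic averages}

\begin{corollary}[A Linnik theorem for progressions]\label{linnik}
Let $D$ be a large integer, and put
$$K\coloneqq C(\log D)^{1-\frac1{k-1}}(\log\log D)^{\frac1{k-1}}.$$
Call $d$ \emph{good} if $D/2\le d\le2D$ and there are $\gg D/\log^kD$ progressions of $k$ primes up to $4kD$ with common difference $d$.
\begin{itemize}
\item[(i)] Some good $d$ differs from $D$ in at most $K$ binary digits.
\item[(ii)] $D$ is the sum of a good $d$ and at most $K$ powers of two.
\end{itemize}
\end{corollary}

For three primes, for instance, $O(\sqrt{\log D\log\log D})$ digits suffice. A bound on the number of bad differences could not by itself give this. Even a set of size $D^{1/100}$ can contain a Hamming ball of radius $c\log D$.

\begin{example}
Take $\vec a=(1,-1,\dots,-1)$, $\vec v=(0,1,\dots,k-1)$ and $\vec b=(0,M_1,\dots,M_{k-1})$, with any $M_j\in[N/4,N/2]$, and choose $2^\ell\asymp N$ with $2^\ell\le N/(8k)$. For almost all $\xi$, Theorem~\ref{main} then counts the primes $p$ for which all of the numbers $M_j+j\xi-p$ are prime. Thus one sparse perturbation makes $k-1$ given Goldbach problems solvable with a common prime, unless there is a local obstruction.
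\end{example}

If the shifts are rounded fractions, far fewer of them are needed.

\begin{theorem}[Polylogarithmically many shifts]\label{farey}
Let $M$ be an integer with $N^{1-\eps/4}\le M\le N$, and let $(\log N)^C\le P\le N^{\eps/4}$. Let $q$ be the product of $k-1$ distinct primes chosen uniformly from $(P,2P]$, and let $r$ be uniform in $\{0,\dots,q-1\}$. Then, uniformly for all $\vec b\in\Z^k$,
$$\EE\,E_N\big(\vec b+\lfloor Mr/q\rfloor\vec v\big)\ll P^{-c}.$$
\end{theorem}

A random set of polylogarithmic size has a similar property, by the full averages above and a union bound. The content of Theorem~\ref{farey} is that this explicit set has it, for every $M$.

\begin{remark}
The exact analogue of Linnik's theorem would have $K$ bounded in terms of $k$, and we do not reach this. For $k=2$ we get $K\ll\log\log D$, which is weaker than what Linnik's method gives, so the interest lies in $k\ge3$. Nothing is proved here about an individual tuple.
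\end{remark}

\section{Discussion and plan of the proof}\label{sec:plan}

When $k=2$, the count of prime pairs, as a function of $d$, is the Fourier transform of a measure of controlled mass. Linnik's method exploits this. For $k\ge3$ there is no such representation. One can still write $\xi$ as a sum of $k-1$ independent pieces and apply Cauchy--Schwarz. The result is a box norm that sees only $N^{o(1)}$ integers around each point. This is far below the scales at which the primes are known to be uniform.

We get around this by convexity. In each direction separately, a box norm is a positive definite function. If each of its $k-1$ directions is replaced by a sum of $m$ independent copies, a value $\delta$ can therefore drop no further than $\delta^{m^{k-1}}$. When $m$ is a large multiple of $1/\rho$, the new directions are spread over almost $N$ integers, and the box norm is controlled by a global Gowers norm. This leads to the following general statement, in which $\widehat\xi(\theta)\coloneqq\EE e^{2\pi i\theta\xi}$.

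\begin{theorem}[Prime tuples along random walks]\label{general}
Let $\xi_1,\dots,\xi_{k-1}$ be independent random integers in $[-N,N]$, with sum $\xi$. Let $\vec b\in\Z^k$.
\begin{itemize}
\item[(i)] Let $m\ge1$. Suppose that for each $j$, the sum of $m$ independent copies of $\xi_j$ takes no value with probability exceeding $N^{-1+\eps}$. Then
$$\EE\,E_N(\vec b+\xi\vec v)\ll(\log N)^CN^{-c/m^{k-1}}.$$
\item[(ii)] Let $0<\eta\le1$. Suppose that $|\widehat{\xi_j}(\theta)|\le\eta$ for all $j$ whenever $\|\theta\|_{\R/\Z}\ge N^{-1+\eps/2}$. Then
$$\EE\,E_N(\vec b+\xi\vec v)\ll(\log N)^C(\eta^c+N^{-c}).$$
\end{itemize}
\end{theorem}

The convexity step is familiar from reflection positivity, where it gives Seiler's area bound for Wilson loops \cite{seiler}. Part (ii) follows the principle that sums of small-bias distributions fool polynomials \cite{bv,lovett,viola}. The set in Theorem~\ref{farey} is modelled on the thin sets of \cite{aikps}.

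Since a root of order $m^{k-1}$ is taken, the global estimate has to be very strong. Let $\ram_q(n)$ be the Ramanujan sum, and let
$$\Lambda_Q\coloneqq\sum_{q\le Q}\frac{\mu(q)}{\phi(q)}\ram_q$$
be Heath-Brown's approximant \cite{hb}.

\begin{theorem}[Polynomial uniformity]\label{uniform}
Let $s\ge2$, and let $Q=N^{c_0}$ with $c_0>0$ sufficiently small in terms of $s$. There is $c_1=c_1(s,c_0)>0$ such that
$$\|\mu\|_{U^s[N]}+\|\Lambda-\Lambda_Q\|_{U^s[N]}\ll_{s,c_0}N^{-c_1}.$$
\end{theorem}

Bounds of this strength were suggested in \cite[Remark 2.9]{tt}. Those of \cite{tt,leng} are too weak for the exponent in Theorem~\ref{main}, so we include a complete proof. It is an induction on $s$, based on the next estimate.

\begin{proposition}[Convolution gains a degree]\label{typeII}
Let $s\ge2$, and let $A,B$ be positive integers. Let $\alpha,\beta$ be $1$-bounded and supported on $(A/2,A]$ and $[B]$ respectively. Then
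$$\|\alpha*\beta\|_{U^{s+1}[AB]}\ll(AB)^{o(1)}\big(A^{-c}+\|\beta\|_{U^s[B]}^c\big),$$
with constants depending only on $s$.
\end{proposition}

The proof is a degree lowering argument in the sense of Peluse and Prendiville \cite{peluse,pp}, and uses no nilsequences. As in \cite{gowers}, Cauchy--Schwarz forces the frequencies of the derivatives of a function to satisfy additive relations. As in \cite{fh}, these are played off against dilation by small integers.

The induction starts from the following result.

\begin{theorem}[{Zero-free half-plane \cite[Theorem 1.1]{qrh}}]\label{zerofree}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

Any constant below $1$ would serve in place of $7/8$. We use only two standard consequences, whose deduction is recalled in Appendix~\ref{app}.

\begin{corollary}\label{inputs}
We have
\begin{equation}\label{mu-exp}
\sup_{\theta\in\R}\Big|\sum_{n\le N}\mu(n)e(\theta n)\Big|\ll N^{1-1/300},
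\end{equation}
and for $q\le N^{1/2}$ we have
\begin{equation}\label{lam-exp}
\sum_{n\le N}\Lambda(n)e(-n/q)=\frac{\mu(q)}{\phi(q)}N+O(qN^{8/9}).
\end{equation}
\end{corollary}

\section{Notation}

The symbols $\ll$, $\gg$, $\asymp$ and $O(\cdot)$ have their usual meanings. Constants may also depend on the order of any Gowers norm under discussion. We write $X^{o(1)}$ for a quantity that is $O_\delta(X^\delta)$ for every $\delta>0$. Probability and expectation are $\PP$ and $\EE$, all random variables take finitely many values, and $\E$ is the average over a finite set.

We put $e(\theta)\coloneqq e^{2\pi i\theta}$ and $\widehat f(\theta)\coloneqq\sum_nf(n)e(-n\theta)$. Dirichlet convolution is $*$, the divisor function is $\tau$, and $\ram_q(n)\coloneqq\sum_{a\in(\Z/q\Z)^\times}e(an/q)$. A function is $1$-bounded if its modulus never exceeds $1$.

Let $\mathcal C$ be complex conjugation. For finitely supported $f\colon\Z\to\C$ and $\vec h\in\Z^s$, set
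$$\Delta_{\vec h}f(x)\coloneqq\prod_{\omega\in\{0,1\}^s}\mathcal C^{|\omega|}f(x+\omega\cdot\vec h),\qquad \Sigma_f(\vec h)\coloneqq\sum_x\Delta_{\vec h}f(x).$$
As in \cite{tt}, the unnormalized and normalized Gowers norms are given by
$$\|f\|_{\tilde U^s}^{2^s}\coloneqq\sum_{\vec h\in\Z^s}\Sigma_f(\vec h),\qquad \|f\|_{U^s[N]}\coloneqq\|f1_{[N]}\|_{\tilde U^s}/\|1_{[N]}\|_{\tilde U^s}.$$
Here $\|1_{[N]}\|_{\tilde U^s}^{2^s}\asymp N^{s+1}$. We will use the identities
\begin{equation}\label{basic}
\sum_{\vec h\in\Z^s}|\Sigma_f(\vec h)|^2=\|f\|_{\tilde U^{s+1}}^{2^{s+1}},\qquad |\widehat f(\theta)|^2=\sum_{t\in\Z}\Sigma_f(t)e(t\theta).
\end{equation}

\section{Some lemmas on box norms}

We take for granted the triangle inequality, the Gowers--Cauchy--Schwarz inequality for Gowers norms and box norms, and the bound $\|f\|_{U^s[N]}\ll\|f\|_{U^{s+1}[N]}$; see \cite[Appendix B]{gt-linear}. For $s\ge2$, the $\tilde U^s$ norm is unchanged on multiplying by $e(\theta n)$. Hence, using also Fourier inversion,
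\begin{equation}\label{cutoff}
|\E_{n\in[N]}f(n)e(\theta n)|\ll\|f\|_{U^s[N]},\qquad \|f1_I\|_{\tilde U^s}\ll\log(2+\#I)\,\|f\|_{\tilde U^s}
\end{equation}
for every finite interval $I$.

\begin{lemma}[Removing functions of linear forms]\label{cs}
Let $m\ge0$ be fixed and $H,M\ge1$. Let $\lambda_1,\dots,\lambda_m$ be integers of size $O(M/H)$, let $g_1,\dots,g_m$ be $1$-bounded, and let $u$ be supported on $[H]\times[M]$. Then
\begin{multline*}
\Big|\frac1{HM}\sum_{a,x}u(a,x)\prod_{i=1}^mg_i(x+\lambda_ia)\Big|^{2^m}\\
\ll\frac1{H^{m+1}M}\sum_{\vec t\in\Z^m}\Big|\sum_{a,x}\prod_{\omega\in\{0,1\}^m}\mathcal C^{|\omega|}u\Big(a+\omega\cdot\vec t,\ x-\sum_i\omega_i\lambda_it_i\Big)\Big|.
\end{multline*}
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. For $m\ge1$, let $S$ be the normalized sum on the left. The form $x+\lambda_ma$ takes $O(M)$ values on the support of $u$. Cauchy--Schwarz over these values removes $g_m$ and gives $|S|^2\ll H^{-1}\sum_{|t|<H}|S_t|$. Here $S_t$ is a sum of the same type with $m-1$ bounded functions, and with $u(a,x)$ replaced by $u(a,x)\overline{u(a+t,x-\lambda_mt)}$. Now use H\"older's inequality and induction.
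\end{proof}

For the rest of the section let $s\ge1$. Let $g$ be finitely supported, and let $Z>0$ satisfy $\sum_x|g(x)|^{2^s}\le Z$. By H\"older's inequality, $|\Sigma_g(\vec h)|\le Z$ for all $\vec h\in\Z^s$. For random integers $\xi_1,\dots,\xi_s$ define
$$\Phi_g(\xi_1,\dots,\xi_s)\coloneqq Z^{-2}\,\EE|\Sigma_g(\xi_1'-\xi_1,\dots,\xi_s'-\xi_s)|^2,$$
where $\xi_j'$ has the law of $\xi_j$ and all $2s$ variables are independent.

\begin{lemma}[A generalized von Neumann inequality]\label{gvn}
Let $w_0,\dots,w_s$ be integers of size $O(1)$. Let $\xi_1,\dots,\xi_s$ be independent random integers in $[-N,N]$, with sum $\xi$. Let $Z\ge N$, and suppose that each of $g_0,\dots,g_s$ is supported on an interval of length $O(N)$ and satisfies $\sum_x|g_i(x)|^{2^s}\le Z$. Then
$$\EE\Big|\sum_x\prod_{i=0}^sg_i(x+w_i\xi)\Big|^2\ll Z^2\,\Phi_{g_0}\big((w_0-w_1)\xi_1,\dots,(w_0-w_s)\xi_s\big)^{1/2^s}.$$
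\end{lemma}

\begin{proof}
Expand the square as a sum over $z=(x,y)\in\Z^2$, and translate both $x$ and $y$ by $-\sum_jw_j\xi_j$. The left side becomes $\sum_z\EE\prod_{i=0}^sF_{i,z}$, where
$$F_{i,z}\coloneqq g_i(x+Y_i)\overline{g_i(y+Y_i)},\qquad Y_i\coloneqq\sum_{j=1}^s(w_i-w_j)\xi_j.$$
Regard $F_{i,z}$ as a function of $(\xi_1,\dots,\xi_s)$, and let $\|\cdot\|_\square$ be the box norm on this product space. For $i\ge1$ the function $F_{i,z}$ does not depend on $\xi_i$, so it can be placed at the $i$th unit vertex of the cube. The Gowers--Cauchy--Schwarz inequality then gives $|\EE\prod_iF_{i,z}|\le\prod_i\|F_{i,z}\|_\square$. We have
$$\sum_z\|F_{i,z}\|_\square^{2^s}\le\sum_z\EE|F_{i,z}|^{2^s}\le Z^2.$$
For $i=0$ the first sum equals $Z^2$ times the value of $\Phi_{g_0}$ in the statement. Also $F_{0,z}$ vanishes identically for all but $O(N^2)$ points $z$. Since $s+1\le2^s$ and $N\le Z$, H\"older's inequality in $z$ finishes the proof.
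\end{proof}

\begin{lemma}[Enlarging the directions]\label{convex}
Let $\vec\xi=(\xi_1,\dots,\xi_s)$ and $\vec\zeta=(\zeta_1,\dots,\zeta_s)$ be tuples of random integers.
\begin{itemize}
\item[(i)] If each $\zeta_j$ is the sum of $m$ independent copies of $\xi_j$, then $\Phi_g(\vec\xi)\le\Phi_g(\vec\zeta)^{1/m^s}$.
\item[(ii)] If $|\widehat{\xi_j}|^2\le\eta+4|\widehat{\zeta_j}|^2$ everywhere for each $j$, then $\Phi_g(\vec\xi)\le4^s(\eta+\Phi_g(\vec\zeta))$.
\item[(iii)] We have $\Phi_g(\vec\zeta)\le Z^{-2}\|g\|_{\tilde U^{s+1}}^{2^{s+1}}\prod_j\max_h\PP(\zeta_j=h)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $h_2,\dots,h_s$ and put $G=\Delta_{(h_2,\dots,h_s)}g$. By \eqref{basic},
$$|\Sigma_g(h,h_2,\dots,h_s)|^2=\int_0^1\!\!\int_0^1|\widehat G(\theta)|^2|\widehat G(\theta')|^2e(h(\theta'-\theta))\,d\theta\,d\theta'.$$
As a function of $h$, this is the Fourier transform of a positive measure on $\R/\Z$. The mass of that measure is the value at $h=0$, which is at most $Z^2$. Averaging over $h_2,\dots,h_s$, we obtain
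$$\Phi_g(\xi_1,\dots,\xi_s)=\int|\widehat{\xi_1}|^2\,d\mathfrak m,$$
where $\mathfrak m$ is a positive measure of mass at most $1$ that does not depend on $\xi_1$. The same holds in every coordinate, whatever the laws in the other coordinates may be.

In case (i), H\"older's inequality gives
$$\int|\widehat{\xi_1}|^2\,d\mathfrak m\le\Big(\int|\widehat{\xi_1}|^{2m}\,d\mathfrak m\Big)^{1/m}=\Phi_g(\zeta_1,\xi_2,\dots,\xi_s)^{1/m}.$$
In case (ii) the same integral is at most $\eta+4\Phi_g(\zeta_1,\xi_2,\dots,\xi_s)$. Treating the coordinates in turn proves both claims. Part (iii) follows from \eqref{basic}, because $\PP(\zeta_j'-\zeta_j=h')\le\max_h\PP(\zeta_j=h)$ for every $h'$.
\end{proof}

\begin{remark}
On $\mathbb F_2^n$ the power $m^s$ in (i) has the right order. Let $g=(-1)^F$, where $F$ is a sum of $n/(s+1)$ monomials of degree $s+1$ in disjoint variables. Then $\|g\|_{U^{s+1}}\le e^{-cn}$. If each coordinate of each direction is non-zero with probability $\rho$, the $s$th derivative of a given monomial vanishes with probability $1-O(\rho^s)$. So $\Phi_g\ge\exp(-O(\rho^sn))$ for small $\rho$. We do not claim that the exponent in Theorem~\ref{main} is optimal.
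\end{remark}

\section{Some Ramanujan expansions}

\subsection{Gowers norms}

\begin{lemma}\label{ramanujan}
Let $s\ge2$ and $\kappa\coloneqq2^{-s-1}$. Let $D\le N^c$, with $c$ small in terms of $s$. If $|\gamma_q|\le\eta q^{\kappa-1}$ for all $q\le D$, then
$$\Big\|\sum_{q\le D}\gamma_q\ram_q\Big\|_{U^s[N]}\ll\eta.$$
\end{lemma}

\begin{proof}
We may take $\eta=1$. For $\vec q=(q_\omega)_{\omega\in\{0,1\}^s}$, let $G(\vec q)$ be the mean of $\prod_\omega\ram_{q_\omega}(x+\omega\cdot\vec h)$ over a complete period in $(x,\vec h)$. The cubes in $[N]$ are the lattice points of a convex body of volume $\asymp N^{s+1}$, so the mean over these cubes is $G(\vec q)+O(D^{O(1)}/N)$. It therefore suffices to show that
\begin{equation}\label{euler}
\sum_{\vec q}|G(\vec q)|\prod_\omega q_\omega^{\kappa-1}\ll1.
\end{equation}

The function $G$ is multiplicative. Suppose that all $q_\omega$ are powers of $p$, the largest being $p^j>1$. If only one $q_\omega$ equals $p^j$, then translating $x$ by multiples of $p^{j-1}$ shows that $G(\vec q)=0$. Otherwise take two vertices with $q_\omega=p^j$. They are independent and uniform modulo $p^j$. Since $|\ram_{p^j}|$ has mean at most $2$ and $|\ram_q|\le q$, we get $|G(\vec q)|\le4p^{-2j}\prod_\omega q_\omega$. As $2^s\kappa=1/2$, the sum in \eqref{euler} is at most
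\[\prod_p\Big(1+4\sum_{j\ge1}(j+1)^{2^s}p^{-3j/2}\Big)\ll1.\qedhere\]
\end{proof}

\begin{corollary}[Type I sums]\label{typeI}
Let $s,D$ be as in Lemma~\ref{ramanujan}, and let $F=\sum_{q\le D}\gamma_q\ram_q$ with $\gamma_q\ll N^{o(1)}/q$. Suppose that $\E_{n\in[N]}F(n)e(-n/q)\ll N^{-\delta}$ for all $q\le D$, where $0<\delta\le1/2$. Then $\|F\|_{U^s[N]}\ll N^{-\kappa\delta+o(1)}$.
\end{corollary}

\begin{proof}
The average in the hypothesis equals $\gamma_q+O(D^{O(1)}N^{o(1)-1})$. So $\gamma_q\ll N^{-\delta}$, and hence $\gamma_q\ll N^{-\kappa\delta+o(1)}q^{\kappa-1}$. Apply Lemma~\ref{ramanujan}.
\end{proof}

We have $1_{d\mid n}=d^{-1}\sum_{q\mid d}\ram_q(n)$. So any divisor sum $\sum_{d\le D}\lambda_d1_{d\mid n}$ with $\lambda_d\ll N^{o(1)}$ has an expansion of the kind required in the corollary.

\subsection{The main term}

For squarefree $q$ one has $|\ram_q(n)|=\phi((q,n))$. It follows that
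\begin{equation}\label{pointwise}
\Lambda_Q(n)\ll\tau(n)\log N\qquad(n\ge1,\ Q\le N).
\end{equation}

\begin{proposition}[Prime tuples in the model]\label{model}
Let $Q=N^{c_0}$, with $c_0>0$ small in terms of $k$. For every non-degenerate $\vec b$,
$$\sum_{n\in I_N(\vec b)}\Big(\prod_{i=1}^k\Lambda_Q(a_in+b_i)-\Sing(\vec b)\Big)\ll N^{1+o(1)}Q^{-1/(2k)}.$$
\end{proposition}

\begin{proof}
We may assume that $I_N(\vec b)$ is non-empty. After translating $n$, we may then assume that all $b_i$ lie in $[N]$. The integer $\mathfrak d\coloneqq\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i)$ is non-zero and of size $N^{O(1)}$.

Let $G(\vec q)$ be the mean of $\prod_i\frac{\mu(q_i)}{\phi(q_i)}\ram_{q_i}(a_in+b_i)$ over a period in $n$. Then
$$\sum_{n\in I_N(\vec b)}\prod_i\Lambda_Q(a_in+b_i)=\#I_N(\vec b)\sum_{q_1,\dots,q_k\le Q}G(\vec q)+O(Q^{O(1)}).$$
The function $G$ is multiplicative and supported on squarefree $q_i$. For $S\subset[k]$, let $G_p(S)$ be its value when $q_i=p$ for $i\in S$ and $q_i=1$ otherwise. Since $1-\frac{\ram_p(x)}{p-1}=\frac p{p-1}1_{p\nmid x}$, we have $\sum_SG_p(S)=\Sing_p(\vec b)$.

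Always $|G_p(S)|\le1$. If $p\nmid\mathfrak d$, the forms have distinct roots modulo $p$, and expanding $\ram_p(x)=p1_{p\mid x}-1$ gives $G_p(S)=(1-\#S)(p-1)^{-\#S}$. Consequently
$$\sum_{\vec q}|G(\vec q)|\prod_iq_i^{1/(2k)}\le\prod_{p\nmid\mathfrak d}\big(1+O(p^{-3/2})\big)\prod_{p\mid\mathfrak d}\Big(1+p^{1/2}\sum_{S\ne\emptyset}|G_p(S)|\Big).$$
For non-empty $S$ we have $G_p(S)\ll1/p$. Indeed, this is trivial if $p\mid a_1\cdots a_k$, and otherwise each factor $|\ram_p(a_in+b_i)|/(p-1)$ is at most $1$ and has mean $2/p$. So the right side is $\ll\tau(|\mathfrak d|)^{O(1)}=N^{o(1)}$. The full sum of $G$ therefore converges absolutely to $\Sing(\vec b)$, and the terms with some $q_i>Q$ contribute $O(N^{o(1)}Q^{-1/(2k)})$.
\end{proof}

\section{Degree lowering for convolutions}

This section is devoted to Proposition~\ref{typeII}. Here $N\coloneqq AB$, and constants depend only on $s$. Put
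$$f\coloneqq\frac{\alpha*\beta}{\max_{n\le N}\tau(n)}.$$
This function is $1$-bounded and supported on $[N]$. We will find $\delta_0>0$ and $C$ such that, for $0<\delta\le\delta_0$,
\begin{equation}\label{goal}
\|f\|_{U^{s+1}[N]}\ge\delta\ \text{ and }\ A\ge\delta^{-C}\quad\Longrightarrow\quad\|\beta\|_{U^s[B]}\ge\delta^C.
\end{equation}
The proposition follows on taking $\delta=\delta_0\|f\|_{U^{s+1}[N]}$. The constants $C_1,C_2,C,\delta_0$ below are chosen in that order.

Assume the hypotheses of \eqref{goal}. For finitely supported $g$ and an integer $a\ge1$, define
\begin{equation}\label{T}
T_g(a)\coloneqq\sum_{\vec l\in\Z^s}\Sigma_\beta(\vec l)\,\overline{\Sigma_g(a\vec l)}=\sum_{h\in\Z}\big\|\beta\,\overline{g(a\,\cdot+h)}\big\|_{\tilde U^s}^{2^s}.
\end{equation}
The two expressions agree on expanding the norm. They show that $0\le T_f(a)\ll B^{s+1}N$.

\subsection{Removing the coefficients $\alpha$}

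Expanding one copy of $f$ in the Gowers norm gives
$$\sum_{A/2<a\le A}\Big|\sum_b\beta(b)\sum_{\vec h\in\Z^{s+1}}\prod_{\omega\ne0}\mathcal C^{|\omega|}f(ab+\omega\cdot\vec h)\Big|\gg\delta^{2^{s+1}}A^{s+1}B^{s+1}N.$$
Fix $a$ and $h=h_{s+1}$; we may assume $|h|\le N$. For $i\le s$ write $h_i=r_i+al_i$ with $0\le r_i<a$, and fix $\vec r$. The sum over $b$ and $\vec l$ is then a Gowers inner product of order $s$. The function at the origin is $b\mapsto\beta(b)\overline{f(ab+h)}$. The others are $b\mapsto\Delta_hf(ab+\omega\cdot\vec r)$, which are $1$-bounded and supported on intervals of length $O(B)$.

By the Gowers--Cauchy--Schwarz inequality, this inner product is
$$\ll B^{(s+1)(1-2^{-s})}\big\|\beta\,\overline{f(a\,\cdot+h)}\big\|_{\tilde U^s}.$$
Sum over the at most $A^s$ choices of $\vec r$, and apply H\"older's inequality in $a$ and $h$. We obtain
\begin{equation}\label{step1}
\sum_{a\le A}T_f(a)\ge\eta AB^{s+1}N,\qquad\eta\coloneqq\delta^{C_1}.
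\end{equation}

\subsection{Inserting a small factor}

Let $L\coloneqq\lceil\eta^{-C_2}\rceil$, let $\mathcal P$ be the set of primes in $(L,2L]$, and put $\nu(a)\coloneqq\E_{p\in\mathcal P}\,p1_{p\mid a}$. Then $\nu-1=\E_{p\in\mathcal P}\ram_p$. Let $m=2^s$. For $C$ large, Lemma~\ref{ramanujan} applies on $[A]$ and gives $\|\nu-1\|_{U^{m+1}[A]}\ll L^{-c}$.

Fix $\vec l$ with all $|l_i|<B$. Apply Lemma~\ref{cs} with $H=A$, $M=N$, the $m$ slopes $\omega\cdot\vec l$, and $u(a,x)=(\nu(a)-1)1_{[A]}(a)1_{[N]}(x)$. By Cauchy--Schwarz and \eqref{basic}, the right side of that lemma is
$$\ll A^{-m-1}\sum_{\vec t\in\Z^m}|\Sigma_{(\nu-1)1_{[A]}}(\vec t)|\ll\|\nu-1\|_{U^{m+1}[A]}^{2^m}.$$
Thus $\sum_{a\le A}(\nu(a)-1)\Sigma_f(a\vec l)\ll L^{-c}AN$. Summing against $\Sigma_\beta(\vec l)$, we see that for $C_2$ large the weight $\nu(a)$ can be inserted in \eqref{step1} at the cost of a factor $2$.

Now $T_f\ge0$, and $\nu(a)\ll\log L\sum_{L<j\le2L}1_{j\mid a}$, and $\log L\le1/\eta$. Hence
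$$\sum_{q\le A/L}\ \sum_{L<j\le2L}T_f(jq)\gg\eta^2AB^{s+1}N.$$
The terms with $q\le\eta^3A/L$ are negligible. So some $q\in(\eta^3A/L,A/L]$ satisfies $\E_{L<j\le2L}T_f(jq)\gg\eta^2B^{s+1}N$.

For $0\le r<q$, the function $g_r(y)\coloneqq f(qy-r)$ is supported on $[M]$, where $M\coloneqq\lceil N/q\rceil$. Moreover $T_f(jq)=\sum_rT_{g_r}(j)$. Therefore one of these functions, which we call $g$, satisfies
\begin{equation}\label{step2}
\E_{L<j\le2L}T_g(j)\gg\eta^2B^{s+1}M,\qquad LB\le M\ll\eta^{-3}LB.
\end{equation}
This has the same shape as \eqref{step1}, but the dilations now have size only $\delta^{-O(1)}$.

\subsection{Locating the frequencies}

For $\vec l\in\Z^{s-1}$ and $0\le r<j$, put $\psi_{\vec l,j,r}(y)\coloneqq\Delta_{j\vec l}\,g(r+jy)$. Parseval's identity in the last coordinate of \eqref{T} gives
$$T_g(j)=\sum_{\vec l\in\Z^{s-1}}\int_0^1|\widehat{\Delta_{\vec l}\,\beta}(\theta)|^2\sum_{0\le r<j}|\widehat{\psi_{\vec l,j,r}}(\theta)|^2\,d\theta.$$
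Define
$$\Gamma_{\vec l}(\theta)\coloneqq\E_{L<j\le2L}\frac1M\sum_{0\le r<j}|\widehat{\psi_{\vec l,j,r}}(\theta)|\in[0,1].$$
Each $\widehat{\psi_{\vec l,j,r}}$ is $O(M/L)$, so \eqref{step2} gives $\sum_{\vec l}\int|\widehat{\Delta_{\vec l}\,\beta}|^2\,\Gamma_{\vec l}\gg\eta^5B^s$. Without the factor $\Gamma_{\vec l}$ the same expression is $O(B^s)$. It follows that
\begin{equation}\label{step3}
\sum_{\vec l\in\Z^{s-1}}\int_{\{\Gamma_{\vec l}\,\ge\,\eta^6\}}|\widehat{\Delta_{\vec l}\,\beta}(\theta)|^2\,d\theta\gg\eta^5B^s.
\end{equation}

From now on let $m=2^{s-1}$ and $L'\coloneqq2^m(2L)^{2^m}$. Let $\mathfrak M$ be the set of $\theta\in[0,1]$ such that $\|R\theta\|_{\R/\Z}\le L'/B$ for some integer $1\le R\le L'$.

\begin{lemma}\label{major}
If all $|l_i|<B$ and $\Gamma_{\vec l}(\theta)\ge\eta^6$, then $\theta\in\mathfrak M$.
\end{lemma}

\begin{proof}
Choosing a phase for each pair $(j,r)$, we can write
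$$\Gamma_{\vec l}(\theta)=\frac1{LM}\sum_{L<j\le2L}\ \sum_{x\in[M]}u_j(x)\prod_{\omega\in\{0,1\}^{s-1}}\mathcal C^{|\omega|}g(x+j\,\omega\cdot\vec l),$$
where $|u_j|=1$ and $u_j(x+j)=e(-\theta)u_j(x)$ on $\Z$. Apply Lemma~\ref{cs} with $H=2L$; this is allowed because $B\le M/L$. On the right side of that lemma, the terms with some $t_i=0$ contribute $O(1/L)$, which is negligible if $C_2$ is large.

Hence there are $j$ and non-zero $t_1,\dots,t_m$, with $j_\omega\coloneqq j+\omega\cdot\vec t\in(L,2L]$ for all $\omega\in\{0,1\}^m$, such that
$$\Big|\sum_{x\in I}U(x)\Big|\ge\frac ML\ge B,\qquad U(x)\coloneqq\prod_{\omega\in\{0,1\}^m}\mathcal C^{|\omega|}u_{j_\omega}(x-x_\omega),$$
for some interval $I$ and integers $x_\omega$. Put $J\coloneqq\prod_\omega j_\omega$. Then $U(x+J)=e(-R\theta)U(x)$, where
$$R\coloneqq J\sum_\omega\frac{(-1)^{|\omega|}}{j_\omega}=J\,m!\,t_1\cdots t_m\int_{[0,1]^m}\frac{d\vec y}{(j+\vec y\cdot\vec t)^{m+1}}.$$
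The sum shows that $R$ is an integer with $|R|\le L'$, and the integral shows that $R\ne0$. On each residue class modulo $J$, the sum of $U$ is a geometric series. So $B\|R\theta\|_{\R/\Z}\le J\le L'$.
\end{proof}

Since $s\ge2$, \eqref{basic} shows that for every $\theta$,
$$\sum_{\vec l\in\Z^{s-1}}|\widehat{\Delta_{\vec l}\,\beta}(\theta)|^2=\sum_te(t\theta)\|\Delta_t\beta\|_{\tilde U^{s-1}}^{2^{s-1}}\le\|\beta\|_{\tilde U^s}^{2^s}.$$
The set $\mathfrak M$ has measure at most $2L'^2/B$. By \eqref{step3} and Lemma~\ref{major}, we conclude that $\|\beta\|_{\tilde U^s}^{2^s}\gg\eta^5L'^{-2}B^{s+1}$. This proves \eqref{goal}, and with it Proposition~\ref{typeII}. \qed

\section{Uniformity of the M\"obius and von Mangoldt functions}

We now deduce Theorem~\ref{uniform}. To estimate a convolution on $[N]$, we split its variables into ranges $a\in(A/2,A]$ and $b\in(B/2,B]$, where $A,B$ are powers of two and $AB\le4N$. There are $O(\log^2N)$ pieces. By \eqref{cutoff}, the condition $ab\le N$ can be dropped from each at the cost of a factor $O(\log N)$.

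\subsection{The M\"obius function}

We show by induction on $s$ that $\|\mu\|_{U^s[N]}\ll N^{-c}$. For $s=2$ this follows from \eqref{mu-exp} and Parseval's identity, because $\|f\|_{\tilde U^2}^4=\int_0^1|\widehat f|^4$.

Assume the bound for some $s\ge2$ and all $N$. Let $V=N^c$, with $c$ so small that Corollary~\ref{typeI} applies with order $s+1$ and $D=V^2$. Split $\mu=\mu_\le+\mu_>$ at $V$. Vaughan's identity reads $\mu=G-F$, where
$$F\coloneqq\mu_\le*\mu_\le*1,\qquad G\coloneqq2\mu_\le+(\mu_>*1)*\mu_>.$$

Clearly $\|\mu_\le\|_{U^{s+1}[N]}\ll N^{-c}$. In each dyadic piece of $(\mu_>*1)*\mu_>$ we have $A,B\ge V$. The first factor is bounded by $N^{o(1)}$. The second factor $\beta$ is the restriction of $\mu$ to a subinterval of $[B]$, so $\|\beta\|_{U^s[B]}\ll B^{-c}$ by \eqref{cutoff} and the inductive hypothesis. Proposition~\ref{typeII} now gives $\|G\|_{U^{s+1}[N]}\ll N^{-c}$.

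By \eqref{mu-exp} and \eqref{cutoff}, the function $F=G-\mu$ satisfies $\E_{n\in[N]}F(n)e(\theta n)\ll N^{-c}$ for all $\theta$. Corollary~\ref{typeI} yields $\|F\|_{U^{s+1}[N]}\ll N^{-c}$, which closes the induction.

\subsection{The von Mangoldt function}

By monotonicity we may assume $s\ge3$. Since $\Lambda=-(\mu\log)*1$, we have $\Lambda-\Lambda_Q=F+G$, where now
$$F(n)\coloneqq-\sum_{d\mid n,\ d\le Q}\mu(d)\log d-\Lambda_Q(n),\qquad G\coloneqq-1*(1_{(Q,\infty)}\,\mu\log).$$

In a dyadic piece of $G$, the second factor $\beta$ is the restriction of $\mu\log$ to a subinterval of $[B]$, and $B\ge Q$. By the M\"obius case and partial summation, both $\|\beta\|_{U^{s-1}[B]}$ and $\|\beta\|_{U^s[B]}$ are $O(Q^{-2c'})$ for some $c'>0$.

If $A\ge Q^{c'}$, Proposition~\ref{typeII} bounds the piece by $O(N^{-c})$. If $A<Q^{c'}$, the piece is a sum of at most $A$ dilates of $\beta$. Each dilate has the same $\tilde U^s$ norm as $\beta$, so the triangle inequality gives the bound $O(Q^{-c'})$. Hence $\|G\|_{U^s[N]}\ll N^{-c}$.

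For $q\le Q$, \eqref{lam-exp} gives $\E_{n\in[N]}(\Lambda-\Lambda_Q)(n)e(-n/q)\ll Q^{O(1)}N^{-1/9}$. If $c_0$ is small, this and \eqref{cutoff} show that $F$ satisfies the hypotheses of Corollary~\ref{typeI}. So $\|F\|_{U^s[N]}\ll N^{-c}$, and Theorem~\ref{uniform} is proved. \qed

\section{Applying convexity}\label{sec:apply}

Choose $c_0$ small enough for Proposition~\ref{model}, and for Theorem~\ref{uniform} with order $k$. Put $Q=N^{c_0}$, and let $0<c_1\le1/2$ be such that $\|\Lambda-\Lambda_Q\|_{U^k[N]}\ll N^{-c_1}$. We set $\eps\coloneqq c_1/k$. From here on $s\coloneqq k-1$.

\begin{proof}[Proof of Theorem~\ref{general}]
Write $\Theta\coloneqq N^{-1/m^s}$ in case (i), and $\Theta\coloneqq\eta+N^{-1}$ in case (ii). We must show that $\EE E_N(\vec b+\xi\vec v)\ll\Theta^c(\log N)^C$.

\emph{Degenerate shifts.} The ratios $v_i/a_i$ are distinct, so $\vec b+d\vec v$ is degenerate for at most $\binom k2$ integers $d$. For these, $E_N(\vec b+d\vec v)\ll\log^kN$. The variable $\xi$ takes each such value with probability at most $\max_h\PP(\xi_1=h)$. In case (i) the $m$th power of this maximum is at most $N^{-1+\eps}$. In case (ii) the maximum is at most $\int_0^1|\widehat{\xi_1}|\le\eta+2N^{-1+\eps/2}$. In both cases the contribution is acceptable.

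\emph{Reduction to a box norm.} For the other shifts we use Proposition~\ref{model}, and replace $\Lambda$ by $\Lambda_Q$ one factor at a time. It remains to prove that
\begin{equation}\label{target}
\EE\Big|\sum_n\prod_{i=1}^kf_i(a_in+b_i+v_i\xi)\Big|\ll\Theta^cN(\log N)^C,
\end{equation}
where one $f_i$ is $(\Lambda-\Lambda_Q)1_{[N]}$ and each of the others is $\Lambda1_{[N]}$ or $\Lambda_Q1_{[N]}$. Relabel the indices as $0,\dots,s$ so that $f_0=(\Lambda-\Lambda_Q)1_{[N]}$.

Let $A\coloneqq\prod_i|a_i|$. The numbers $w_i\coloneqq Av_i/a_i$ are distinct integers. Put $g_i(y)\coloneqq f_i(a_iy/A+b_i)$, interpreted as $0$ when the argument is not an integer. The sum in \eqref{target} equals
$$\sum_n\prod_ig_i(An+w_i\xi)=\E_{r\in[A]}\sum_xe(rx/A)\prod_ig_i(x+w_i\xi).$$
We may fix $r$. Multiplying $g_0(y)$ by $e(ry/A)$ absorbs the phase, up to a unimodular factor independent of $x$.

Each $g_i$ is supported on an interval of length $O(N)$, and has the same $\ell^{2^s}$ and $\tilde U^k$ norms as $f_i$. By \eqref{pointwise} and the moment bounds for $\tau$, Lemma~\ref{gvn} applies with $Z=N(\log N)^C$. So, writing $\lambda_j\coloneqq w_0-w_j\ne0$, it is enough to show that
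\begin{equation}\label{target2}
\Phi_{g_0}(\lambda_1\xi_1,\dots,\lambda_s\xi_s)\ll\Theta^c.
\end{equation}

\emph{Enlarging the directions.} In case (i), let $\zeta_j$ be the sum of $m$ independent copies of $\xi_j$. In case (ii), let $\zeta_j$ be uniform on the positive integers up to $N^{1-\eps/2}/100$. Then $|\widehat{\zeta_j}(\theta)|\ge1/2$ for $\|\theta\|_{\R/\Z}\le N^{-1+\eps/2}$, and so $|\widehat{\xi_j}|^2\le\eta+4|\widehat{\zeta_j}|^2$ everywhere. In both cases, the relation between $\xi_j$ and $\zeta_j$ persists after multiplication by $\lambda_j$.

Also $\lambda_j\zeta_j$ takes no value with probability above $N^{-1+\eps}$. By Lemma~\ref{convex}(iii),
$$\Phi_{g_0}(\lambda_1\zeta_1,\dots,\lambda_s\zeta_s)\ll N^{-2}\cdot N^{k+1-2^kc_1}\cdot N^{-s(1-\eps)}\le N^{-2c_1}.$$
For large $N$ the left side is therefore at most $N^{-c_1}$. Parts (i) and (ii) of Lemma~\ref{convex} now give \eqref{target2} in the respective cases.
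\end{proof}

\section{Changing binary digits}

\begin{proof}[Proof of Theorem~\ref{main}]
For $1\le j\le s$, let $\xi_j$ be the part of $\xi$ coming from the positions $i\equiv j\pmod s$. These variables are independent and lie in $[-N,N]$. The sum of $m$ independent copies of $\xi_j$ is
$$\zeta_j=\sum_{\substack{0\le i<\ell\\ i\equiv j\ (s)}}\sigma_iY_i2^i,$$
where the $Y_i$ are independent and binomial with parameters $m$ and $\rho$. By Fourier expansion modulo $2^s$, for every $y$,
$$\PP(Y_i\equiv y\bmod2^s)\le2^{-s}+\max_{0<a<2^s}|1-\rho+\rho e(a/2^s)|^m\le2^{-s}+e^{-c\rho m}.$$
Take $m=\lceil C/\rho\rceil$, with $C$ so large that this is at most $2^{-s(1-\eps/4)}$.

Fix $h$, and reveal the $Y_i$ in increasing order of $i$. Given the earlier ones, the congruence $\zeta_j\equiv h\pmod{2^{i+s}}$ confines $Y_i$ to at most one class modulo $2^s$. There are at least $\ell/s-1$ positions, so
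$$\PP(\zeta_j=h)\le2^{-(\ell-s)(1-\eps/4)}\le N^{-1+\eps}.$$
Theorem~\ref{general}(i) applies with $m\ll1/\rho$, and gives the stated bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{linnik}]
Take $\vec a,\vec v$ as in \eqref{ap}, with $\vec b=D\vec v$ and $N=4kD$. Define $\ell$ by $2^{\ell+1}\le D<2^{\ell+2}$. For (i), let $\sigma_i=1$ if the $i$th digit of $D$ is $0$, and $\sigma_i=-1$ otherwise. Then $d\coloneqq D+\xi$ arises from $D$ by flipping the digits with $X_i=1$. For (ii), let every $\sigma_i$ be $-1$. In either case $D/2\le d\le3D/2$.

Let $W\coloneqq\prod_{p\le k}p$, and fix $r$ with $2^r\ge W$. Put
$$\rho\coloneqq(C'\log\log N/\log N)^{1/(k-1)}.$$
If $C'$ is large, Theorem~\ref{main} gives $\EE E_N(d\vec v)\ll(\log N)^{-r-1}$.

By Markov's inequality, $\sum_{i\ge r}X_i\le2\rho\ell$ with probability at least $1/2$. As $X_0,\dots,X_{r-1}$ vary, $d$ runs through $2^r$ consecutive integers, each with conditional probability at least $\rho^r$. So with probability at least $\frac12(\log N)^{-r}$ we have both $W\mid d$ and $\sum_iX_i\le2\rho\ell+r\le K$. For one such $d$ we must have $E_N(d\vec v)\ll1/\log N$.

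For this $d$, we have $\Sing_p(d\vec v)\ge1$ when $p\mid d$. Otherwise $p>k$ and $\Sing_p(d\vec v)=(1-k/p)(1-1/p)^{-k}$. Thus $\Sing(d\vec v)\gg1$. As $\#I_N(d\vec v)\ge N/2$, it follows that
$$\sum_{n\in I_N(d\vec v)}\Lambda(n)\Lambda(n+d)\cdots\Lambda(n+(k-1)d)\gg N.$$
Proper prime powers contribute $O(N^{1/2+o(1)})$, so $d$ is good.
\end{proof}

\section{Shifts by rounded fractions}

\begin{proof}[Proof of Theorem~\ref{farey}]
Let $p$ be a uniform prime in $(P,2P]$, let $r$ be uniform in $\{0,\dots,p-1\}$, and put $\xi_1\coloneqq\lfloor Mr/p\rfloor$. We claim that
\begin{equation}\label{bias}
\widehat{\xi_1}(\theta)\ll P^{-1/10}\qquad(P/M\le|\theta|\le1/2).
\end{equation}

Write $\theta M=y+\theta'$ with $y\in\Z$ and $|\theta'|\le1/2$. For $|t|\le1/2$, let $\varphi_t$ be the function on $\Z/p\Z$ with $\varphi_t(x)=e(tx/p)$ for $0\le x<p$. Then
$$e(\theta\xi_1)=e(yr/p)\,\varphi_{\theta'}(r)\,\varphi_{-\theta}(Mr).$$
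The coefficient of $e(ux/p)$ in the Fourier expansion of $\varphi_t$ is $O(1/(1+|u|))$ for $|u|<p/2$. So for fixed $p$,
$$\E_r\,e(\theta\xi_1)\ll\sum_{\substack{|u|,|u'|<p/2\\ p\mid y+u+Mu'}}\frac1{(1+|u|)(1+|u'|)}.$$

Put $U\coloneqq P^{1/5}$. If $p\nmid M$, the divisibility condition is a bijection between $u$ and $u'$. By Cauchy--Schwarz, the terms with $\max(|u|,|u'|)>U$ then contribute $O(U^{-1/2})$.

Since $U<|y|\le M/2+1$, the $O(U^2)$ integers $y+u+Mu'$ with $|u|,|u'|\le U$ are non-zero. They have size at most $N^2$. So the probability that $p$ divides $M$ or one of them is $O(U^2\log N/P)$, which is $O(P^{-1/10})$ because $P\ge\log^2N$. This proves \eqref{bias}.

Let $\xi_j=\lfloor Mr_j/p_j\rfloor$, for $1\le j\le s$, be independent copies of $\xi_1$, with sum $\xi$. We have $P/M\le N^{-1+\eps/2}$. By Theorem~\ref{general}(ii) and the lower bound on $P$,
\begin{equation}\label{sumform}
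\EE\,E_N(\vec b'+\xi\vec v)\ll P^{-c}\qquad\text{for every }\vec b'\in\Z^k.
\end{equation}
The $p_j$ are distinct with probability at least $1/2$, so \eqref{sumform} remains true after conditioning on this event.

On that event, put $q=p_1\cdots p_s$. By the Chinese remainder theorem, the fractional part of $\sum_jr_j/p_j$ is $r/q$, with $r$ uniform in $\{0,\dots,q-1\}$. Moreover $\lfloor Mr/q\rfloor=\xi+z-z'M$ for some integers $0\le z,z'<s$. Since $E_N\ge0$, the theorem follows on summing \eqref{sumform} over the $s^2$ vectors $\vec b'=\vec b+(z-z'M)\vec v$.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{inputs}}\label{app}

Let $\chi$ be a Dirichlet character modulo $q\le x$. Theorem~\ref{zerofree} and the explicit formula give
$$\sum_{n\le x}\Lambda(n)\chi(n)=1_{\chi\text{ principal}}\,x+O(x^{8/9}).$$
Splitting $n$ into residue classes modulo $q$ yields \eqref{lam-exp}.

Littlewood's argument, using the Borel--Carath\'eodory and three circles theorems, turns Theorem~\ref{zerofree} into the bound $1/L(\sigma+it,\chi)\ll_\delta(q(2+|t|))^\delta$ for $\sigma\ge7/8+\delta$. Perron's formula then gives $\sum_{n\le x}\mu(n)\chi(n)\ll x^{8/9}$. After extracting the factor $(a,q)$ from $n$, we deduce
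$$\sum_{n\le x,\ n\equiv a\ (q)}\mu(n)\ll x^{8/9}$$
for all $a$ and $q\le x^{1/2}$. For larger $q$ this bound is trivial.

Given $\theta$, choose a reduced fraction $a/q$ with $q\le N^{49/50}$ and $|\theta-a/q|\le q^{-1}N^{-49/50}$. If $q\le N^{1/50}$, partial summation bounds the sum in \eqref{mu-exp} by $O(N^{8/9+1/50})$. Otherwise we use the classical estimate \cite[Theorem 13.9]{ik}
$$\sum_{n\le N}\mu(n)e(\theta n)\ll\big(q^{1/2}N^{1/2}+q^{-1/2}N+N^{4/5}\big)^{1/2}N^{1/2}\log^4N,$$
valid when $|\theta-a/q|\le q^{-2}$. It gives $O(N^{1-1/200}\log^4N)$, and \eqref{mu-exp} follows. \qed

\end{document}
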